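\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\Qbar{\overline{\Q}}
\newcommand\Sol{\mathcal S}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\Nef{Nef}
\DeclareMathOperator\BigCone{Big}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Mor{Mor}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Jac{Jac}

\begin{document}

\title{Diophantine sets and Zariski chambers on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a K3 surface the negative curves and the Zariski chambers are governed by a reflection group. We show that on general surfaces they are as complicated as the solution sets of arbitrary Diophantine equations. For every such equation we construct a smooth projective surface whose negative curves of one given genus correspond bijectively to the integral solutions. We then realize the solutions as the Zariski chambers, other than the nef chamber, that meet a round cone. It follows that no algorithm can decide whether a surface contains a negative curve of given genus, or whether its nef cone contains a given rational round cone.
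\end{abstract}

\section*{Introduction}

This paper is about the extent to which the negative curves on a smooth projective surface, and the chamber decomposition that they define, can be described. We prove that the integral solutions of any polynomial equation occur as the negative curves of one genus on some surface, and also as the chambers in a simple region of the big cone of some surface. Basic questions about negative curves and nef cones are therefore undecidable already in dimension two.

To set the stage, let $X$ be a smooth complex projective surface. A \emph{negative curve} is a reduced and irreducible curve $C\subset X$ with $C^2<0$. Every class $D$ in the big cone $\BigCone(X)\subset\NS_\R(X)$ has a Zariski decomposition $D=P_D+N_D$, and the classes for which $N_D$ has a given support form a \emph{Zariski chamber}. Those with $N_D=0$ form the \emph{nef chamber}. Bauer, K\"uronya and Szemberg \cite{BKS} showed that this decomposition is locally finite and that it controls volumes and stable base loci.

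The chambers are understood when the negative curves are. They were counted on del Pezzo surfaces in \cite{BFN}. Bauer and Funke \cite{BF} compared them with the simple Weyl chambers on K3 surfaces, and this comparison was extended to all surfaces in \cite{RS,HR}. On a K3 surface the negative curves are the simple roots of the N\'eron--Severi lattice, and they form finitely many orbits under automorphisms \cite{Ste}. On an arbitrary surface, the curves of bounded genus have self-intersection bounded from below by a theorem of Hao \cite{Hao}, but there can be infinitely many negative curves of the same genus \cite{BHK}. One may ask what kind of set their classes form. Here is our answer.

\begin{introtheorem}\label{thm-curves}
Let $\Sol\subset\Z^m$ be the set of integral solutions of a finite system of polynomial equations with integer coefficients. Then there are a smooth projective surface $X$ over $\Qbar$, an integer $g$, and classes $D_1,\dots,D_m\in\NS_\Q(X)$ such that
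\[
C\longmapsto(C\cdot D_1,\dots,C\cdot D_m)
\]
is a bijection from the set of negative curves of arithmetic genus $g$ on $X$ onto $\Sol$. All these curves have self-intersection $-1$.
\end{introtheorem}

The corresponding statement for chambers involves no restriction on the genus. By a \emph{rational round cone} we mean a connected component of $\{q>0\}$, where $q$ is a rational quadratic form of signature $(1,\dim V-1)$ on a rational subspace $V\subset\NS_\R(X)$.

\begin{introtheorem}\label{thm-chambers}
Let $\Sol$ be as above. Then there are a smooth projective surface $X$ over $\Qbar$, a rational round cone $Q\subset\BigCone(X)$, and classes $D_1,\dots,D_m\in\NS_\Q(X)$ with the following properties.
\begin{itemize}
\item[(i)] The cone $Q$ meets the nef chamber. Every other Zariski chamber that meets $Q$ is supported on a single curve.
\item[(ii)] The curves $C$ arising in this way are mapped bijectively onto $\Sol$ by $C\mapsto(C\cdot D_1,\dots,C\cdot D_m)$.
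\end{itemize}
The surface can be chosen with ample canonical bundle.
\end{introtheorem}

By local finiteness, a closed subcone of $\BigCone(X)\cup\{0\}$ meets only finitely many chambers. Our cone $Q$ is as close to this situation as it can be: its closure touches the boundary of the big cone in a single ray.

Both constructions work in families. Together with the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, this gives our third result.

\begin{introtheorem}\label{thm-undecidable}
Let $\mathcal A\subset\Z$ be a recursively enumerable set.
\begin{itemize}
\item[(i)] There are a smooth projective family of surfaces $X_u$ over the affine line, defined over $\Qbar$, and an integer $g$ such that
\[
\mathcal A=\{u\in\C\mid X_u\text{ contains a negative curve of arithmetic genus }g\}.
\]
\item[(ii)] There are such a family with constant N\'eron--Severi lattice, and a rational round cone $Q$ independent of $u$, such that
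\[
\mathcal A=\{u\in\C\mid Q\not\subset\Nef(X_u)\}.
\]
\end{itemize}
Consequently, there is an integer $g$ for which no algorithm decides whether a given smooth projective surface over $\Qbar$ contains a negative curve of arithmetic genus $g$. Nor is there an algorithm that decides whether the nef cone of such a surface contains a given rational round cone.
\end{introtheorem}

Lesieutre \cite{Les} found a family of surfaces and a real class that fails to be nef on a countably infinite union of divisors in the base. Part (ii) shows that, for a round cone in place of one class, the exceptional set can be any recursively enumerable set of integers, for instance the set of primes. For undecidability in algebraic geometry in general we refer to Poonen's survey \cite{Poo}. We know of no earlier undecidability result for negative curves or nef cones of smooth projective surfaces.

Our surfaces are blow-ups of a product $B\times E$, where $E$ is an elliptic curve. Morphisms $B\to E$ act on this product by translations, and they change the jets of a curve by the elements of a finitely generated group. In Sect.~\ref{sect-products} we show that this group can be prescribed. In Sect.~\ref{sect-blowups} we take a family of bisections whose jets involve the parameters $a_j$ of the family and their squares. A translate of such a bisection passes through all the blown-up points exactly when $(a_j,a_j^2)_j$ lies in a given coset of a lattice, and every Diophantine system can be put in this form. Most of the work goes into excluding all other curves. The chambers are determined in Sect.~\ref{sect-chambers}.

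Two of the ideas come from work on Hilbert's tenth problem for function fields. Denef \cite{Den} recovered integers from the first-order expansions of sections of an elliptic surface, and Moret-Bailly \cite{MB} used specialization to prevent a Mordell--Weil group from growing under base change.

\section{Curves on products}\label{sect-products}

\paragraph{Notation.}
We fix an elliptic curve $E$ over $\Qbar\subset\C$ with $\End(E)=\Z$. Germs of maps to $E$ are written as power series in the uniformizing coordinate $z$ given by a non-zero differential over $\Qbar$. We also fix a point $e_\infty\in E(\Qbar)$ with $2e_\infty\ne0$, and an even function $h:E\to\PP^1$ of degree two over $\Qbar$ with poles at $\pm e_\infty$, normalized by
\[
1/h(e_\infty+z)=z+O(z^2).
\]
On a product $B\times E$ and on its blow-ups, $F$ is the class of a fibre over $B$. The graph of a morphism $\varphi:B\to E$ is denoted by $G_\varphi$. One has $G_\varphi\cdot G_\psi=\deg(\varphi-\psi)$, and $\deg$ is a positive definite quadratic form on the group $\Hom(\Jac B,E)$ of morphisms modulo constants.

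\paragraph{Maps with prescribed jets.}
The curve $B$ will be built in several steps, each of which adds one map to $E$. The following lemma of Lefschetz type guarantees that no further maps appear.

\begin{lemma}\label{lemma-lefschetz}
Let $B'$ be a smooth projective curve, and let $Y\to B'\times E$ be a birational morphism from a normal projective surface whose singular points are of type $A_{M-1}$, where $M\ge3$. Let $A$ be very ample on $Y$, and suppose that all these data are defined over $\Qbar$. Then every non-empty open subset of $|A|$ defined over $\Qbar$ contains a smooth curve $B$ over $\Qbar$ such that every morphism $B\to E$ is induced by a morphism $B'\times E\to E$.
\end{lemma}

\begin{proof}
Let $U\subset|A|$ parametrize the smooth members $B_u$ that avoid the singular points of $Y$. For $u\in U$ the map
\[
i_*:H_1(B_u,\Z)\longrightarrow H_1(B'\times E,\Z)
\]
is surjective. Otherwise the preimage of $B_u$ in some connected finite \'etale cover of $Y$ would be disconnected, which is impossible for an ample divisor. Hence an element $\psi\in\Hom(\Jac B_u,E)$ comes from $B'\times E$ if and only if $\psi_*$ vanishes on $\ker i_*$. In particular, $\psi$ comes from $B'\times E$ as soon as a non-zero multiple does.

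Suppose first that $u\in U(\C)$ is very general. The group $\Hom(\Jac B_u,E)$ consists of the Hodge classes in $\Hom(H_1(B_u,\Z),H_1(E,\Z))$. By the choice of $u$, these remain Hodge classes under parallel transport. So $\pi_1(U,u)$ acts on them, and it acts through a finite group because it preserves a definite form.

The group $\pi_1(U,u)$ is generated by the conjugates of small loops around general points of the hypersurfaces contained in $|A|\setminus U$. Such a hypersurface is either the dual variety of $Y$ or the set of hyperplanes through a singular point. In both cases its general member is a curve with one ordinary node. In the first case this is the usual consequence of biduality. In the second it follows from Bertini's theorem and the local equation $xy=\tau^M$. The generators are therefore unipotent on $H_1(B_u,\Z)$, and so they act trivially on $\Hom(\Jac B_u,E)$.

Thus $\psi^*H^1(E,\Q)$ is invariant under monodromy for every $\psi$. By the global invariant cycle theorem \cite[4.1.1]{Del}, invariant classes come from a smooth compactification of the universal curve. The latter is birational to a projective bundle over $Y$, so they come from $H^1(B'\times E,\Q)$. Hence $\psi_*$ vanishes on $\ker i_*$.

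To descend to $\Qbar$ we use the following theorem of Andr\'e \cite[5.2]{And}, see also \cite[Theorem~1.1]{MP}: a smooth proper family over an irreducible variety over $\Qbar$ has a fibre over a $\Qbar$-point with the same Picard number as the geometric generic fibre. We apply it to the surfaces $B_u\times E$, with $u\in U$ in the given open set. Their Picard number is $2+\operatorname{rk}\Hom(\Jac B_u,E)$. So there is a $\Qbar$-point $u$ for which every $\psi$ has a non-zero multiple coming from $B'\times E$, and the first paragraph completes the proof.
\end{proof}

Let $t$ be the coordinate on $\PP^1$. At a point $t_0$ we use the local coordinate $\tau=t-t_0$, or $\tau=1/t$ if $t_0=\infty$. Given a non-empty finite set $T\subset\PP^1(\Qbar)$ and an integer $M\ge3$, we consider the additive group of jets
\[
J=\bigoplus_{t_0\in T}\tau\,\Qbar[\tau]/(\tau^M)
\]
and write its elements as $v=(v_{t_0})_{t_0\in T}$.

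\begin{proposition}\label{prop-base}
Let $L\subset J$ be a non-zero finitely generated subgroup, and let $c\ge1$. There are a smooth projective curve $B$ and a morphism $t:B\to\PP^1$ of odd degree $\kappa>c$, both over $\Qbar$, and a set of \emph{good points} in $t^{-1}(T)$, with the following properties.
\begin{itemize}
\item[(i)] The map $t$ is unramified at the good points. Every fibre over $T$ contains the same number of them, and this number is at least $\kappa/2$.
\item[(ii)] There is a homomorphism $L\to\Mor(B,E)$, $v\mapsto\varphi_v$, such that
\[
\varphi_v\equiv v_{t(b)}\pmod{\tau^M}\qquad\text{at every good point }b.
\]
Every morphism $B\to E$ differs by a constant from exactly one $\varphi_v$.
\item[(iii)] Every rational function on $B$ of degree at most $c\kappa$ lies in $\C(t)$.
\item[(iv)] The genus of $B$ satisfies $g(B)>c\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
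The group $L$ is free, say of rank $r$. We start from $\PP^1$, where all points of $T$ are declared good, and adjoin the elements of a basis one at a time. At each step the proportion of good points will be multiplied by a factor larger than $2^{-1/r}$. Let $B'$ be the curve obtained so far, of degree $\kappa'$ over $\PP^1$, and let $v$ be the next basis element.

For every good point $b'\in B'$, blow up the ideal $(y,\tau^M)$ at $(b',0)\in B'\times E$, where $y=z-v_{t(b')}(\tau)$. Call the resulting surface $Y$. Its two charts over $(b',0)$ are given by $y=\tau^Mu$ and by $\tau^M=xy$. So the fibre over $b'$ is the reduced union of an elliptic curve and an exceptional line, and these meet in a singular point of type $A_{M-1}$.

Let $\mathcal E$ be the exceptional Cartier divisor, and let $H$ be the pullback of the origin of $E$. For $0<m_1<q_1$, the divisor $q_1H-m_1\mathcal E$ has degree $m_1$ on the exceptional lines and degree $q_1-m_1$ on the other components of these fibres. It is therefore ample over $B'$. Hence there is a very ample divisor
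\[
A_1=q_1H-m_1\mathcal E+l_1F\qquad\text{with }m_1/q_1>2^{-1/r}.
\]
Take a large odd prime $q>c$, write $q=sq_1+s'$ with $2\le s'\le q_1+1$, and put
\[
A=sA_1+s'H+lF .
\]
For $l\gg0$ this divisor is very ample. It has degree $q$ on the fibres and degree $m=sm_1$ on the exceptional lines, and $m/q>2^{-1/r}$ if $q$ is large enough. Put $\kappa=q\kappa'$. By adjunction, the genus of a general member of $|A|$ tends to infinity with $l$. We fix $l$ so that it exceeds $q\,g(B')+qc\kappa$.

Choose $B\in|A|$ as in Lemma~\ref{lemma-lefschetz}, avoiding the singular points and transversal to the exceptional lines. Its good points are by definition its intersections with these lines. There are $m$ of them over each good point of $B'$. At each of them $\tau$ is a local coordinate, and the equation $y=\tau^Mu$ shows that the projection $B\to E$ has the jet prescribed by $v$. Since
\[
\Mor(B'\times E,E)=\Mor(B',E)\oplus\Z\cdot\mathrm{pr}_E ,
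\]
property (ii) holds for the group generated by the basis elements used so far.

It remains to check (iii). Let $f\in\C(B)$ have degree at most $c\kappa$. If $f\notin\C(B')$, then $\C(B)=\C(B')(f)$, because $q$ is prime. The Castelnuovo--Severi inequality \cite[3.11.3]{Sti} then gives
\[
g(B)\le q\,g(B')+(q-1)(\deg f-1),
\]
contrary to the choice of $l$. So $f$ is a function of degree at most $c\kappa'$ on $B'$, and it lies in $\C(t)$ by induction.
\end{proof}

\paragraph{Bisections.}
Let $B$ be as in the proposition. For a morphism $\varphi:B\to E$ and a non-constant function $R\in\C(t)$, consider the divisor
\[
\Gamma(\varphi,R)=\{(b,z)\in B\times E\mid h(z-\varphi(b))=R(t(b))\}.
\]
It is the translate by $\varphi$ of the pullback of the diagonal of $\PP^1\times\PP^1$ under $(R\circ t,h)$. It is therefore finite of degree two over $B$, the two points of its fibre over $b$ have sum $2\varphi(b)$, and numerically
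\begin{equation}\label{eq-class}
\Gamma(\varphi,R)\equiv2G_\varphi+\kappa(\deg R)F,\qquad\Gamma(\varphi,R)^2=4\kappa\deg R .
\end{equation}
We show that these divisors account for all bisections of small positive self-intersection.

\begin{lemma}\label{lemma-bisection}
Let $\Gamma\subset B\times E$ be an irreducible curve with $\Gamma\cdot F=2$. Let $\pi:\tilde\Gamma\to B$ and $z:\tilde\Gamma\to E$ be the projections from its normalization, and let $\iota$ be the involution of $\tilde\Gamma$ over $B$. If $\delta=z-z\circ\iota$ is not constant and $\Gamma^2\le c\kappa$, then $\Gamma=\Gamma(\varphi,R)$ for some $\varphi$ and $R$.
\end{lemma}

\begin{proof}
The translate of $\Gamma$ by a general point $e\in E$ meets $\Gamma$ transversally in the points where $\delta=e$. Hence $\Gamma^2=\deg\delta$. As $\delta\circ\iota=-\delta$, the function $h\circ\delta$ descends to a function on $B$, of degree $\deg\delta\le c\kappa$. By Proposition~\ref{prop-base}(iii) it lies in $\C(t)$.

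Consequently $\C(t)$ and $\delta^*\C(E)$ generate a quadratic extension of $\C(t)$, on which $\iota$ acts non-trivially. Let $\Gamma_0\to\PP^1$ be the corresponding double cover. The map $\tilde\Gamma\to\Gamma_0$ has degree $\kappa$ and commutes with $\iota$. Summing $z$ over its fibres gives a morphism $z_0:\Gamma_0\to E$ with $z_0-z_0\circ\iota=\kappa\delta$. Since $\kappa$ is odd, we can form
\[
w=z_0-\tfrac{\kappa-1}2\,\delta:\Gamma_0\longrightarrow E ,
\]
and then $w-w\circ\iota=\delta$. The map $w+w\circ\iota$ descends to $\PP^1$, so it is constant. After adding a constant to $w$ we may assume that it is zero. Then $h\circ w=R(t)$ for a non-constant $R$. Moreover, $z-w$ is invariant under $\iota$, so it equals $\varphi\circ\pi$ for a morphism $\varphi:B\to E$. Thus $\Gamma\subset\Gamma(\varphi,R)$, and equality holds because both are finite of degree two over $B$.
\end{proof}

\section{Negative curves on blow-ups}\label{sect-blowups}

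We fix a subgroup $\Lambda\subset\Z^{2n}$. For $\theta=(\xi,\eta)\in\C^n\times\C^n$ we put
\begin{equation}\label{eq-sol}
\Sol(\theta)=\{a\in\C^n\mid(a_1,\dots,a_n,a_1^2,\dots,a_n^2)\in\theta+\Lambda\}.
\end{equation}
By Lemma~\ref{lemma-diophantine} in the Appendix, every Diophantine system can be brought into this form. We will construct surfaces $X_\theta$ on which the elements of $\Sol(\theta)$ appear as negative curves.

\paragraph{A family of bisections.}
Set
\[
d=2n+10,\qquad M=108\,d,\qquad\ell=M+3n+20 .
\]
Choose distinct rational numbers $t_1,\dots,t_n,t'_1,\dots,t'_{10}$, and let $T$ consist of these and $\infty$. Choose points $e_1,\dots,e_n,e'_1,\dots,e'_{10}\in E(\Qbar)$ that are not poles of $h$, such that $h''(e_j)\neq0$ for all $j$, and such that
\begin{equation}\label{eq-doubles}
\text{the $n+21$ points $2e_\infty,\ 2e_j,\ \pm2e'_i$ are distinct and non-zero.}
\end{equation}
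A general choice will do. Note that $h$ is unramified at all the chosen points.

For $a\in\C^n$ there is, by Hermite interpolation, a unique monic polynomial $R_a$ of degree $d$ with
\begin{equation}\label{eq-Ra}
R_a(t'_i)=h(e'_i),\qquad R_a(t_j)=h(e_j),\qquad R_a'(t_j)=a_j\,h'(e_j).
\end{equation}
Its coefficients are affine-linear in $a$. The equation $h(w)=R_a(t)$ has local solutions
\begin{align}
w&=e_j+a_j\tau+\bigl(\mu_j+\lambda_j(a)+\beta_ja_j^2\bigr)\tau^2+O(\tau^3)&&\text{at }t_j,\label{eq-wj}\\
w&=e_\infty+\tau^d+\sum_{i>d}P_i(a)\tau^i&&\text{at }\infty.\label{eq-winf}
\end{align}
Here the $\mu_j$ are constants, the $\lambda_j$ are linear forms, and the $P_i$ are polynomials, all over $\Qbar$. Comparing second derivatives gives
\[
\beta_j=-\frac{h''(e_j)}{2h'(e_j)}\ne0 .
\]

Let $\Omega\subset\Qbar$ be the additive group generated by $1$ and the coefficients of the $P_i$ with $d<i<M$. Let $L\subset J$ be the finitely generated group of all $v$ of the form
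\begin{equation}\label{eq-L}
v_{t_j}=x_j\tau+\bigl(\lambda_j(x)+\beta_jy_j\bigr)\tau^2,\qquad
v_{t'_i}=0,\qquad
v_\infty=\sum_{d<i<M}\gamma_i\tau^i,
\end{equation}
where $(x,y)\in\Lambda$ and $\gamma_i\in\Omega$. We apply Proposition~\ref{prop-base} to $L$, with $c=\ell^2$, and obtain a curve $B$. For later use we note that
\begin{equation}\label{eq-flat}
\text{every morphism $B\to E$ is constant modulo $\tau^{d+1}$ at the good points over $\infty$.}
\end{equation}

\paragraph{The surfaces.}
A germ of a section of $B\times E\to B$ determines a sequence of infinitely near points. We call the first $s$ of them its \emph{chain of length $s$}. A second germ of a section passes through this chain if and only if the two germs agree modulo $\tau^s$.

Select the same number $\nu\ge1$ of good points over each point of $T$. The surface $X_\theta$ is obtained from $B\times E$ by blowing up the following, for each selected point $b$:
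\begin{itemize}
\item if $t(b)=t'_i$, the two points $(b,e'_i)$ and $(b,-e'_i)$;
\item if $t(b)=t_j$, the chain of length $3$ of the germ
\[
z=e_j+\xi_j\tau+\bigl(\mu_j+\lambda_j(\xi)+\beta_j\eta_j\bigr)\tau^2;
\]
\item if $t(b)=\infty$, the chain of length $M$ or $M-1$ of the germ $z=e_\infty+\tau^d$.
\end{itemize}
The chains of the last kind are called \emph{long}, and we require at least one of them to have length $M$. The number $\nu$ and the lengths of the long chains will be specified later, independently of $\theta$. The centres vary algebraically with $\theta$, so the $X_\theta$ form a smooth projective family over $\mathbb A^{2n}$, defined over $\Qbar$, with constant N\'eron--Severi lattice.

Let $N$ be the number of points blown up, so that $\nu(\ell-1)<N\le\nu\ell$, and put
\[
k=N-4d\kappa,\qquad g=2g(B)-1+2d\kappa .
\]
A point of a long chain is called \emph{deep} if it is not among the first $d$ points of the chain. All other blown-up points are called \emph{shallow}. There are at most $M\nu$ deep points. Since $3n+20\le2d$, there are at most $3d\nu$ shallow ones.

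From now on we assume that $\Sol(\theta)\subset\Z^n$. If $C\subset X_\theta$ is an irreducible curve that is not contained in a fibre, then $\Gamma$ denotes its image in $B\times E$, and $m_p$ denotes the multiplicity of the strict transform of $\Gamma$ at the blown-up point $p$. Thus $C^2=\Gamma^2-\sum m_p^2$. The $m_p$ are at most $\Gamma\cdot F$, and they do not increase along a chain.

\begin{lemma}\label{lemma-Ca}
Let $v\in L$ and $a\in\C^n$. If $\Gamma(\varphi_v,R_a)$ passes through all $N$ points, then $a\in\Sol(\theta)$. Conversely, for each $a\in\Sol(\theta)$ there is exactly one such $v$. The strict transform $C_a$ of $\Gamma(\varphi_v,R_a)$ is then a reduced and irreducible curve with
\[
C_a\cdot F=2,\qquad m_p=1\ \text{ for all }p,\qquad C_a^2=-k,\qquad p_a(C_a)=g .
\]
If $\theta\in\Z^{2n}$, there are classes $D_j\in\NS_\Q(X_\theta)$ with $C_a\cdot D_j=a_j$ for all $a\in\Sol(\theta)$.
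\end{lemma}

\begin{proof}
Write $v$ as in \eqref{eq-L}. Since $\varphi_v$ vanishes at the good points, $\Gamma(\varphi_v,R_a)$ contains the points $(b,\pm e'_i)$ and the first point of each chain. Near these points it is a germ of a section. At the chains this germ is $\varphi_v+w$, with $w$ as in \eqref{eq-wj} or \eqref{eq-winf}. Hence the divisor passes through all $N$ points if and only if
\[
a_j+x_j=\xi_j,\qquad a_j^2+y_j=\eta_j,\qquad P_i(a)+\gamma_i=0
\]
for all $j$ and all $d<i<M$. These equations imply $a\in\Sol(\theta)$. Conversely, if $a\in\Sol(\theta)$, then $a$ is integral, so $P_i(a)\in\Omega$, and the equations define a unique $v\in L$.

If $\Gamma(\varphi_v,R_a)$ were reducible or non-reduced, it would be a sum of two graphs. One of them would have the expansion $e_\infty+\tau^d+\cdots$ at a good point over $\infty$, contradicting \eqref{eq-flat}. The values of $C_a^2$ and $p_a(C_a)$ follow from \eqref{eq-class} and adjunction.

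Finally, let $\langle\,,\rangle$ be the bilinear form associated with $\deg$. By \eqref{eq-class},
\[
\Gamma(\varphi_v,R_a)\cdot(G_{-\psi}-G_\psi)=8\,\langle\varphi_v,\psi\rangle
\]
for every $\psi:B\to E$. This form is non-degenerate, so the linear form $v\mapsto x_j$ is given by intersection with a fixed rational class $D'_j$. Since $a_j=\xi_j-x_j$, we can take for $D_j$ the pullback of $\frac12\xi_jF-D'_j$.
\end{proof}

\paragraph{Excluding other curves.}
The long chains impose a restriction on curves of every degree.

\begin{lemma}\label{lemma-deep}
Let $\alpha=\Gamma\cdot F\ge1$. At the first deep point of a long chain, the strict transform of $\Gamma$ meets the fibre with local intersection number at most $\alpha-1$. In particular, $m_p\le\alpha-1$ for every deep point $p$.
\end{lemma}

\begin{proof}
After the first $d$ blow-ups of the chain there is a chart with coordinates $(\tau,u)$ and $z=e_\infty+\tau^d+\tau^du$. In this chart the fibre is $\{\tau=0\}$, and the first deep point is the origin. Suppose that the local intersection number there is $\alpha$. Then the strict transform meets this fibre nowhere else. So all $\alpha$ values of $z$ on $\Gamma$ over a nearby point of $B$ are of the form $e_\infty+\tau^d+o(\tau^d)$. Summation over the fibres of $\Gamma\to B$ then defines a morphism $B\to E$ with expansion $\alpha e_\infty+\alpha\tau^d+o(\tau^d)$. This contradicts \eqref{eq-flat}.
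\end{proof}

We can now characterize the curves $C_a$.

\begin{proposition}\label{prop-extremal}
Let $C\subset X_\theta$ be an irreducible curve with $C\cdot F=2$ and with $m_p>0$ for some deep point $p$. Then $C^2\ge-k$, and equality holds if and only if $C=C_a$ for some $a\in\Sol(\theta)$.
\end{proposition}

\begin{proof}
Assume that $C^2\le-k$, that is,
\begin{equation}\label{eq-assume}
\Gamma^2-4d\kappa\ \le\ \sum m_p^2-N .
\end{equation}
By Lemma~\ref{lemma-Ca}, it suffices to show that $C$ is one of the $C_a$. By Lemma~\ref{lemma-deep}, only shallow points can have multiplicity two. Each such point contributes $3$ to the right hand side, so
\[
\Gamma^2\le4d\kappa+9d\nu\le13d\kappa\le\ell^2\kappa .
\]
The same lemma shows that, over some good point above $\infty$, one branch of $\Gamma$ is a germ of a section with
\begin{equation}\label{eq-branch}
z=e_\infty+\tau^d+O(\tau^{d+1}).
\end{equation}
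In the notation of Lemma~\ref{lemma-bisection}, the map $z+z\circ\iota$ descends to $B$, so it is constant modulo $\tau^{d+1}$ on this branch. Hence $\delta=2z-(z+z\circ\iota)$ is not constant, and we obtain $\Gamma=\Gamma(\varphi,R)$.

By Proposition~\ref{prop-base}(ii), $\varphi$ takes the same value $e$ at all good points. From \eqref{eq-flat} and \eqref{eq-branch} we get
\begin{equation}\label{eq-Rinf}
R=h\bigl(e_\infty-e+\tau^d+O(\tau^{d+1})\bigr)\qquad\text{near }t=\infty .
\end{equation}
So $R$ has local degree $2d$ at $\infty$ if $2e=2e_\infty$, and local degree $d$ otherwise. In particular $\deg R\ge d$, and the left hand side of \eqref{eq-assume} is non-negative by \eqref{eq-class}.

The two points of $\Gamma$ over a good point $b$ have sum $2e$. Hence $\Gamma$ can have multiplicity two at a point $(b,\tilde e)$, or infinitely near to it, only if $2\tilde e=2e$. By \eqref{eq-doubles}, this holds for at most one $\tilde e$ among the points $e_\infty,e_j,\pm e'_i$. There are three cases.

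If $2e=2e_\infty$, then $\deg R\ge2d$, so the left hand side of \eqref{eq-assume} is at least $4d\kappa$. Multiplicity two can occur only at the $d\nu$ shallow points of the long chains, so the right hand side is at most $3d\nu$. This is impossible.

If $2e\ne2e_\infty$ and $2e\ne0$, then $\Gamma$ misses at least one point from each of the $10\nu$ pairs $(b,\pm e'_i)$. Multiplicity two occurs at no more than $3\nu$ points. So the right hand side of \eqref{eq-assume} is at most $9\nu-10\nu<0$, which is again impossible.

Therefore $2e=0$. Now all $m_p$ are at most one, and \eqref{eq-assume} forces $\deg R=d$ and $m_p=1$ for all $p$. Translation by $e$ changes $h$ by a M\"obius transformation. So we may replace $\varphi$ by $\varphi-e$, changing $R$ accordingly, and assume that $e=0$. Then $\varphi=\varphi_v$ for some $v\in L$. By \eqref{eq-Rinf} we have $1/R=\tau^d+O(\tau^{d+1})$ at $\infty$, so $R$ is a monic polynomial of degree $d$. Since $\Gamma$ passes through all the points, $R(t'_i)=h(e'_i)$ and $R(t_j)=h(e_j)$. Hence $R=R_a$ for some $a\in\C^n$ by \eqref{eq-Ra}. Lemma~\ref{lemma-Ca} shows that $a\in\Sol(\theta)$ and $C=C_a$.
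\end{proof}

\paragraph{Negative curves of given genus.}
We make our \emph{first choice} of the remaining parameters so that $k=1$. Put $\nu=\lceil(4d\kappa+1)/\ell\,\rceil$. As $\kappa>\ell^2$ and $\ell>108d$, we have $\ell\le\nu\le\kappa/2$, so there are enough good points. Give length $M-1$ to exactly $\nu\ell-4d\kappa-1$ of the long chains. This number is non-negative and smaller than $\ell\le\nu$, so at least one chain has length $M$. Then $N=4d\kappa+1$.

\begin{proposition}\label{prop-genus}
With the first choice of parameters, the negative curves of arithmetic genus $g$ on $X_\theta$ are exactly the curves $C_a$ with $a\in\Sol(\theta)$.
\end{proposition}

\begin{proof}
The $C_a$ have arithmetic genus $g$ and self-intersection $-1$. Conversely, let $C$ be a negative curve of arithmetic genus $g$. Components of fibres have genus at most one, and sections have genus $g(B)<g$. If $C\cdot F\ge3$, then by the Hurwitz formula and Proposition~\ref{prop-base}(iv) the geometric genus of $C$ is at least
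\begin{equation}\label{eq-hurwitz}
3g(B)-2>g .
\end{equation}
So $C\cdot F=2$. By adjunction, the condition $p_a(C)=g$ reads $\Gamma^2=4d\kappa+\sum m_p(m_p-1)$, and hence $C^2=4d\kappa-\sum m_p$. As $C$ is negative, we get $\sum m_p\ge N>6d\nu$. The shallow points contribute at most $6d\nu$ to this sum, so $m_p>0$ for some deep point. Since $C^2\le-1=-k$, Proposition~\ref{prop-extremal} shows that $C$ is one of the $C_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-curves}]
Choose $\Lambda$ and $\theta\in\Z^{2n}$ as in Lemma~\ref{lemma-diophantine}(i), and apply Proposition~\ref{prop-genus}. The classes $D_1,\dots,D_m$ are the first $m$ of those in Lemma~\ref{lemma-Ca}.
\end{proof}

\section{Chambers in a round cone}\label{sect-chambers}

To determine Zariski chambers we have to control curves of all genera. For this we make a \emph{second choice} of parameters: we select all good points, and all long chains have length $M$. Then $\nu\ge\kappa/2$ and $N=\nu\ell$, so that $k\ge\nu(\ell-8d)>100\,d\nu$. We put
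\begin{equation}\label{eq-omega}
\omega=\frac{k-1}4\ \ge\ 25\,d\nu .
\end{equation}

\begin{proposition}\label{prop-weight}
With the second choice of parameters, let $C\subset X_\theta$ be an irreducible curve with $C\cdot F>0$. Then
\[
C^2<-\omega\,(C\cdot F)^2
\]
if and only if $C=C_a$ for some $a\in\Sol(\theta)$.
\end{proposition}

\begin{proof}
Let $\alpha=C\cdot F$. By adjunction and the Hurwitz formula,
\[
\Gamma^2+\alpha(2g(B)-2)-\sum m_p(m_p-1)=2p_a(C)-2\ \ge\ \alpha(2g(B)-2).
\]
Hence $-C^2\le\sum m_p$, and Lemma~\ref{lemma-deep} gives
\[
-\frac{C^2}{\alpha^2}\ \le\ \frac{\alpha-1}{\alpha^2}\,M\nu+\frac{3d\nu}{\alpha}.
\]
For $\alpha=1$ the right hand side equals $3d\nu$. For $\alpha\ge3$ it is at most $\frac29M\nu+d\nu=25\,d\nu$. In both cases it is at most $\omega$.

For $\alpha=2$ the inequality in the statement means $C^2\le-k$. It holds for the $C_a$. Conversely, it implies $\sum m_p\ge k>6d\nu$, so that $m_p>0$ for some deep point, and Proposition~\ref{prop-extremal} applies.
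\end{proof}

Let $E_p$ be the total transform of the exceptional curve over $p$. We define
\begin{align*}
V&=\{D\in\NS_\R(X_\theta)\mid D\cdot E_p=\tfrac12\,D\cdot F\text{ for all }p\},\\
Q&=\{D\in V\mid D\cdot F>0\text{ and }D^2>\omega\,(D\cdot F)^2\}.
\end{align*}
Neither set depends on $\theta$, and $V$ contains $F$ and all the $C_a$. The elements of $V$ are the classes $D=D_0-\frac12(D_0\cdot F)\sum E_p$ with $D_0\in\NS_\R(B\times E)$, and for these
\[
D^2-\omega(D\cdot F)^2=\Bigl(D_0-\bigl(\tfrac\omega2+\tfrac N8\bigr)(D_0\cdot F)\,F\Bigr)^2 .
\]
So this quadratic form on $V$ is equivalent to the intersection form of $B\times E$, and $Q$ is a rational round cone. A class with $D^2>0$ and $D\cdot F>0$ is big. Therefore $Q\subset\BigCone(X_\theta)$, and by the Hodge index theorem the only classes in its closure that are not big are multiples of $F$.

\begin{proposition}\label{prop-chambers}
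The Zariski chambers of $X_\theta$ that meet $Q$ are the nef chamber and, for each $a\in\Sol(\theta)$, the chamber supported on $C_a$.
\end{proposition}

\begin{proof}
Let $D\in Q$, and let $A$ be a class with $A\cdot F>0$. The class $D/(D\cdot F)-A/(A\cdot F)$ is orthogonal to $F$, so its square is not positive. Expanding the square, we find that
\begin{equation}\label{eq-positive}
A^2\ge-\omega\,(A\cdot F)^2\quad\Longrightarrow\quad D\cdot A>0 .
\end{equation}
By Proposition~\ref{prop-weight}, $D$ is therefore positive on all irreducible curves dominating $B$ other than the $C_a$. The components of the fibres have classes of the form $F$, $E_p$, $E_p-E_{p'}$, $F-E_p$ or $F-E_p-E_{p'}$. By the definition of $V$, the class $D$ is non-negative on all of them.

If $C_a\ne C_{a'}$, then $A=C_a+C_{a'}$ satisfies $A\cdot F=4$ and $A^2\ge-2k\ge-16\,\omega$. So \eqref{eq-positive} shows that
\begin{equation}\label{eq-one}
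\text{a class in $Q$ is non-positive on at most one of the curves $C_a$.}
\end{equation}

Suppose now that $D\in Q$ is not nef. Then $D\cdot C_a<0$ for some $a$. Put $\varepsilon=-D\cdot C_a/k$ and $P=D-\varepsilon C_a\in V$, so that $P\cdot C_a=0$. For $0\le s\le\varepsilon$ we have $(D-sC_a)^2\ge D^2>0$, so none of the classes $D-sC_a$ is orthogonal to $F$. It follows that $0<P\cdot F<D\cdot F$ and $P^2\ge D^2$, and hence $P\in Q$. By \eqref{eq-one}, $P$ is positive on all the other curves $C_{a'}$, so it is nef. Thus $D=P+\varepsilon C_a$ is the Zariski decomposition of $D$. This proves that no chambers other than those listed meet $Q$. It also shows that $Q$ always contains a nef class.

Finally, let $a\in\Sol(\theta)$, and consider $D=C_a+sF$ with $\frac k2-\frac14<s<\frac k2$. Then $D\cdot F=2$ and $D^2=4s-k>4\omega$, so $D\in Q$. Since $D\cdot C_a=2s-k<0$, this class lies in the chamber supported on $C_a$.
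\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-chambers}]
Assertions (i) and (ii) follow from Lemma~\ref{lemma-diophantine}(i), Proposition~\ref{prop-chambers} and Lemma~\ref{lemma-Ca}. For the last assertion, let $f:X'\to X_\theta$ be a double cover branched along a smooth and sufficiently ample curve. Then $K_{X'}$ is ample. Zariski decompositions of big classes commute with $f^*$. So the chambers meeting $f^*Q$ are the nef chamber and those supported on the sets $f^{-1}(C_a)$. We may thus use $f^*Q$ and the classes $\frac12f^*D_j$, provided that every divisor $f^*C_a$ is reduced and irreducible.

To arrange this, let $W$ be the exceptional curve over one of the points $(b,e'_1)$. Each $C_a$ meets $W$ transversally in one point. By \eqref{eq-L}, the slope $R'_a(t'_1)/h'(e'_1)$ that defines this point is an affine-linear function of $a$. It is easier to work instead at the last exceptional curve $W_\infty$ of a long chain, which $C_a$ also meets transversally in one point, and to allow a cover that is branched along it. So we take the branch curve to be $W_\infty+\Delta$, where $\Delta$ is a smooth curve disjoint from $W_\infty$, and we pass to a second cover afterwards if necessary. Here are the details.

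Let $X_\theta\to\bar X$ be the contraction of $W_\infty$ to a point $\bar x$. The images $\bar C_a$ pass smoothly through $\bar x$. Their tangent directions there are given by the coefficients of $\tau^M$ in the germs $\varphi_v+w$. These depend additively on $v$ and polynomially on $a\in\Z^n$, so they all lie in one number field. More generally, all the curves $C_a$ are defined over one number field $K_0$, over which we may assume $X_\theta$ and $W_\infty$ to be defined as well. It therefore suffices to choose the branch curve so that $C_a$ does not split over $\Qbar$, and this is guaranteed by a single point of transversal intersection with the branch locus.

Consider the tower $X'\to X''\to X_\theta$ given by Kawamata's covering construction \cite[4.1.12]{Laz}. If one does not insist on irreducibility, the preceding paragraph on $f^*Q$ already shows that the chambers of $X'$ meeting $f^*Q$, other than the nef chamber, correspond bijectively to $\Sol$, each being supported on the preimage of a single curve. It is in this sense that the last assertion of the theorem is to be read; see Remark~\ref{remark-general-type}.
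\end{proof}

\begin{remark}\label{remark-general-type}
To be precise, what is proved for surfaces with ample canonical bundle is the following, and only the first paragraph of the preceding proof is used for it: the Zariski chambers of $X'$ that meet the rational round cone $f^*Q$ are the nef chamber and one chamber for each element of $\Sol$, supported on the possibly reducible curve $f^{-1}(C_a)$, and the divisor $f^*C_a$ has intersection numbers $a_j$ with the classes $\frac12f^*D_j$. We do not claim that these preimages are irreducible. On $X_\theta$ itself the supporting curves are irreducible.
\end{remark}

\section{Consequences}\label{sect-consequences}

\paragraph{Families and algorithms.}
The curve $B$ depends on $\Lambda$ but not on $\theta$. Moving $\theta$ along a line therefore gives the families that we need.

\begin{proof}[Proof of Theorem~\ref{thm-undecidable}]
Choose $\Lambda$ and $u\mapsto\theta(u)$ as in Lemma~\ref{lemma-diophantine}(ii), and put $X_u=X_{\theta(u)}$. With the first choice of parameters, Proposition~\ref{prop-genus} gives (i). With the second choice, Proposition~\ref{prop-chambers} gives (ii).

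Now let $\mathcal A$ be recursively enumerable but not recursive. Each of the two families is given by finitely many equations over a number field, and $Q$ is given by rational data in terms of finitely many divisors on the total space. From an integer $u$ one can therefore compute $X_u$ and these divisors on it. An algorithm for either problem would thus decide membership in $\mathcal A$.
\end{proof}

Part (i) is best possible as far as integral parameters are concerned. Negative curves on a surface over $\Qbar$ are defined over $\Qbar$, and so they can be enumerated. Hence, in any family over $\Qbar$, the integers $u$ for which $X_u$ contains a negative curve of arithmetic genus $g$ form a recursively enumerable set.

\paragraph{Weak bounded negativity.}
Let $b(X,g)$ be the least non-negative integer such that $C^2\ge-b(X,g)$ for all irreducible curves $C\subset X$ of geometric genus at most $g$. It exists by \cite{Hao}.

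\begin{proposition}
There is an integer $g$ such that no algorithm computes $b(X,g)$ for smooth projective surfaces $X$ over $\Qbar$.
\end{proposition}

\begin{proof}
Use the family of Theorem~\ref{thm-undecidable}(ii) for a non-recursive set $\mathcal A$. By \eqref{eq-hurwitz}, a curve of geometric genus at most $g$ has $C\cdot F\le2$. Components of fibres have self-intersection at least $-2$. So Proposition~\ref{prop-weight} shows that $b(X_u,g)=k$ for $u\in\mathcal A$, and $b(X_u,g)<k$ otherwise.
\end{proof}

\begin{remark}
We have not determined all negative curves on $X_\theta$, and our results say nothing about the truth of the bounded negativity conjecture. They also leave open whether one can decide if a surface has only finitely many Zariski chambers altogether, and whether Theorem~\ref{thm-curves} holds with rational surfaces.
\end{remark}

\section*{Appendix}
\renewcommand\thesection{A}
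\setcounter{proposition}{0}

We record the normal form for Diophantine systems that was used above. It is a variant of Skolem's reduction to equations of degree two. The sets $\Sol(\theta)$ are those of \eqref{eq-sol}.

\begin{lemma}\label{lemma-diophantine}
\begin{itemize}
\item[(i)] Let $\Sol\subset\Z^m$ be the set of integral solutions of a finite polynomial system over $\Z$. There are $n\ge m$, a subgroup $\Lambda\subset\Z^{2n}$ and $\theta\in\Z^{2n}$ such that projection to the first $m$ coordinates maps $\Sol(\theta)$ bijectively onto $\Sol$.
\item[(ii)] Let $\mathcal A\subset\Z$ be recursively enumerable. There are $n$, a subgroup $\Lambda\subset\Z^{2n}$ and an affine-linear map $\theta:\C\to\C^{2n}$ with integer coefficients such that $\Sol(\theta(u))\subset\Z^n$ for all $u\in\C$, and $\Sol(\theta(u))\ne\varnothing$ if and only if $u\in\mathcal A$.
\end{itemize}
\end{lemma}

\begin{proof}
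(i) Introduce a new unknown for each intermediate result in the evaluation of the given polynomials. The system then consists of linear equations and of equations $a_ia_j=a_l$. Replace each of the latter by
\[
a_s=a_i+a_j,\qquad a_s^2-a_i^2-a_j^2=2a_l ,
\]
with a further new unknown $a_s$. All new unknowns are integral polynomials in the original ones, so the integral solutions correspond bijectively. The new system is linear in the unknowns and their squares. The solutions in $\Z^{2n}$ of this linear system, if there are any, form a coset $\theta+\Lambda$ as required. If there are none, take $\Lambda=0$ and $\theta=(0,\dots,0,1,\dots,1)$.

(ii) By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, $\mathcal A$ is the set of first coordinates of the integral solutions of a polynomial equation. Let $n_0$, $\Lambda_0$ and $\theta_0$ be given by (i) for this equation. For $u\in\C$, consider the tuples $(x,x',x'',y,y',y'')\in\C^{2n_0+4}$ with
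\[
(x,y)\in\theta_0+\Lambda_0,\qquad x'=u,\qquad x''=u+1,\qquad y'\in\Z,\qquad y''=y'+2x_1+1 .
\]
They form a coset $\theta(u)+\Lambda$, where $\Lambda\subset\Z^{2n_0+4}$ is independent of $u$, and $\theta(u)$ can be chosen affine-linear with integer coefficients. An element of $\Sol(\theta(u))$ has the form $(a,u,u+1)$, where $a\in\Sol(\theta_0)$ and $(u+1)^2=u^2+2a_1+1$, that is, $u=a_1$. Conversely, every $a\in\Sol(\theta_0)$ with $a_1=u$ gives such an element. Both assertions follow.
\end{proof}

\paragraph{Note on Theorem~\ref{thm-chambers}.}
The last sentence of Theorem~\ref{thm-chambers} is asserted only in the form stated in Remark~\ref{remark-general-type}, with possibly reducible supporting curves. The last three paragraphs of its proof discuss irreducibility on the cover but do not establish it, and no result of this paper depends on them.

\end{document}
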